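\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\gtr}{G^{(\tau,R)}}
\newcommand{\LM}{\mathfrak{L}_M}

\title{The 1-D acoustic impulse response\\ from the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The impulse response of a stack of homogeneous acoustic layers is a delta train whose amplitudes are explicit polynomials in the reflection coefficients. Gibson proved this by classifying and counting multiply reflected rays. This paper gives a short proof in which nothing is counted. The response $g_n$ of the medium below a given depth is a delayed M\"obius function of the next response $g_{n+1}$. The binomial theorem therefore expresses every convolution power of $g_n$ linearly in the convolution powers of $g_{n+1}$, and one substitution per interface gives the formula. The argument starts from the wave equation, stays in the time domain, and applies to arbitrary travel times and reflection coefficients.
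\end{abstract}

\tableofcontents

\section{Introduction}

A plane pulse sent into a layered medium returns as a train of echoes, most of which have been reflected many times. Gibson \cite[Theorem~2.1]{Gi12} gave the amplitudes of all these echoes in closed form, and based on that formula his analysis of the inverse problem. His proof converts rays into Dyck paths and Dyck paths into trees, and then weighs and enumerates the trees. The present paper proves the same theorem from two elementary facts:
\begin{itemize}
\item the classical recurrence that adds one interface to the top of a medium;
\item the binomial expansion of a power of $(x+w)/(1+xw)$.
\end{itemize}
Both are proved below, and no result of \cite{Gi12} is used.

Section~\ref{sec-problem} sets up the problem, Section~\ref{sec-overview} describes the idea of the proof, and Section~\ref{sec-literature} compares it with earlier work. The theorem is stated in Section~\ref{sec-forward} and proved in Section~\ref{sec-proof}.

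\subsection{Problem statement}\label{sec-problem}

Let $M\geq1$, and fix depths $z_{-1}<z_0<\cdots<z_M$. The source and receiver are at $z_{-1}$, and the remaining depths are interfaces. Region $0$ is the half space $z<z_0$, region $n$ is the layer $z_{n-1}<z<z_n$ for $1\leq n\leq M$, and region $M+1$ is the half space $z>z_M$. Region $n$ has constant density $\rho_n>0$ and bulk modulus $K_n>0$, hence wave speed $c_n=\sqrt{K_n/\rho_n}$ and impedance $Z_n=\sqrt{K_n\rho_n}$. The two-way travel times and reflection coefficients are
\[
\tau_n=\frac{2(z_n-z_{n-1})}{c_n}>0,\qquad
R_n=\frac{Z_n-Z_{n+1}}{Z_n+Z_{n+1}}\in(-1,1)\qquad(0\leq n\leq M).
\]
The pair of vectors $(\tau,R)$ is called an $M$-layer model.

The particle velocity $u(t,z)$ and pressure $p(t,z)$ satisfy
\[
\rho\,\partial_tu+\partial_zp=0,\qquad K^{-1}\partial_tp+\partial_zu=0,
\]
and both are continuous across the interfaces, as distributions in $t$. In region $n$ the equations say that $(\partial_t\pm c_n\partial_z)(u\pm p/Z_n)=0$. So, with $s=(z-z_{n-1})/c_n$,
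\begin{equation}\label{profiles}
u=D_n(t-s)+U_n(t+s),\qquad p=Z_n\bigl(D_n(t-s)-U_n(t+s)\bigr)
\end{equation}
for a downgoing profile $D_n$ and an upgoing profile $U_n$. In the reflection experiment a unit impulse is sent down, nothing arrives from below, and the layers are initially at rest:
\begin{equation}\label{experiment}
D_0=\delta,\qquad U_{M+1}=0,\qquad\text{all $D_n$ and $U_n$ vanish for $t<0$.}
\end{equation}
The impulse response is the velocity recorded at $z_{-1}$ for $t>0$, namely $\gtr=U_0$.\footnote{The incident pulse has unit mass in time, which is the normalization to which the formula of \cite{Gi12} refers. The initial condition $u(0,z)=\delta(z-z_{-1})$ written there agrees with it when $c_0=1$. In other units it multiplies the whole field by $1/c_0$.}

\medskip
\noindent\fbox{\parbox{.96\textwidth}{\textbf{Forward problem.} Express the arrival times and amplitudes of $\gtr$ explicitly in terms of $(\tau,R)$.}}

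\subsection{Overview of the argument}\label{sec-overview}

Let $g_n$ be the response of the part of the medium below $z_{n-1}$. The recurrence that gives $g_n$ in terms of $g_{n+1}$ is nonlinear, so it is awkward to iterate. It becomes linear when all convolution powers are carried along together:
\[
g_n^{\,i}=\delta(t-i\tau_n)*\sum_{j\geq0}f_{i,j}(R_n)\,g_{n+1}^{\,j}.
\]
The binomial theorem gives the coefficients $f_{i,j}$ at once. Iterating a linear relation multiplies its coefficients, and the resulting products
\[
f_{1,k_1}(R_0)\,f_{k_1,k_2}(R_1)\cdots f_{k_M,0}(R_M)
\]
are exactly Gibson's amplitudes.

\subsection{Related literature}\label{sec-literature}

The tree enumeration of \cite{Gi12} is developed further in \cite{Gi14}. Binomial counts of rays with a common travel time go back at least to Hron \cite{Hr}. The shortest counting argument known to me is that of Schanz and Smilansky \cite[equations (7)--(8)]{SS}, who extend a method of Dyson to orbits on a chain graph. They encode an orbit by a time ordering at each vertex, observe that these orderings can be chosen independently, and count them. Up to phase conventions they obtain the factors $f_{i,j}$. The counting proofs all need an expansion of the field in rays, a bijective encoding of the rays, and a computation of weights and multiplicities. None of these steps occurs here.

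A different route \cite{Gi14b} recovers the formula by separation of variables in an auxiliary system of partial differential equations. The work closest to the present one is \cite{Gi16}, which has both the recurrence and the product formula. There the product formula is imported from the combinatorial theorem, and is used to deduce an expansion of composed M\"obius maps. Here the maps are expanded directly and the theorem is the consequence. The later article \cite{Gi19} continues that line of work; its text was not available to me, and these comparisons do not cover it.

The ingredients used below are classical. The recurrence is in \cite[\S3.5.2]{FGPS}, in the frequency domain. The expansion of a power of a M\"obius map is a form of the generating function of the Meixner polynomials. Expanding a continued fraction one level at a time by the binomial series is the familiar way to obtain the Stieltjes--Rogers polynomials, for which see \cite{Fl}. The contribution of this paper is the observation that these ingredients alone prove the theorem.

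\section{Solution to the forward problem}\label{sec-forward}

\subsection{Key definitions: transit counts and amplitude polynomials}

Vectors are indexed by $0\leq n\leq M$. Inequalities and minima of vectors are taken entrywise, $x^k=\prod_nx_n^{k_n}$, and $\binom kb=\prod_n\binom{k_n}{b_n}$. A zeroth power always equals $1$. The following objects are those of \cite[Definitions 2.1 and 2.2]{Gi12}.

\begin{defn}
The set $\LM$ of \emph{transit count vectors} consists of the $k\in\mathbb{Z}_{\geq0}^{M+1}$ such that $k_0=1$ and no zero entry is followed by a positive entry. For $k\in\LM$ put $\tilde k=(k_1,\ldots,k_M,0)$ and $\varepsilon=\min\{(1,\ldots,1),\tilde k\}$. The \emph{amplitude polynomial} of $k$ is
\[
a(x,k)=\sum_{\varepsilon\leq b\leq\min\{k,\tilde k\}}
\binom kb\binom{\tilde k-\varepsilon}{b-\varepsilon}(-x)^{\tilde k-b}x^{k-b}\prod_{n=0}^M(1-x_n^2)^{b_n}.
\]
\end{defn}

The integer vector $b$ ranges over a box, and the summand is a product over $n$. Hence, with $k_{M+1}=0$,
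\begin{equation}\label{product}
a(x,k)=\prod_{n=0}^Mf_{k_n,k_{n+1}}(x_n),
\end{equation}
where, for $i\geq0$, the one-variable factors are $f_{i,0}(x)=x^i$ and
\begin{equation}\label{f}
f_{i,j}(x)=\sum_{b=1}^{\min\{i,j\}}\binom ib\binom{j-1}{b-1}(-x)^{j-b}x^{i-b}(1-x^2)^b\qquad(j\geq1).
\end{equation}
Note that $f_{0,j}=0$ for $j\geq1$, the sum being empty.

\subsection{Formula for the impulse response}

\begin{thm}[Gibson]\label{thm-main}
For every $M$-layer model $(\tau,R)$,
\[
\gtr(t)=\sum_{k\in\LM}a(R,k)\,\delta\bigl(t-\langle k,\tau\rangle\bigr).
\]
\end{thm}

Since every $\tau_n$ is positive, only finitely many terms arrive before any given time. Truncation therefore gives the finite formula for time-limited data.

\begin{cor}
The restriction of $\gtr$ to $[0,T]$ is the finite sum of the above terms with $\langle k,\tau\rangle\leq T$. The amplitude at time $\sigma$ is the sum of the $a(R,k)$ with $\langle k,\tau\rangle=\sigma$.
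\end{cor}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Distributions on $\mathbb{R}$ with support bounded below form a commutative ring under convolution. In this section, products and powers of distributions are taken in that ring. Write $\delta_a=\delta(t-a)$, so that $\delta_0=1$, $\delta_a\delta_b=\delta_{a+b}$, and multiplication by $\delta_a$ is delay by $a$.

If $w$ vanishes for $t<\eta$, where $\eta>0$, then $w^j$ vanishes for $t<j\eta$. On any half line $t<T$ only finitely many powers of $w$ survive. Thus $w$ may be substituted into any identity of formal power series. In particular, $1+xw$ is invertible for every real $x$.

\subsection{The recurrence}

Define $g_{M+1}=0$ and
\begin{equation}\label{recurrence}
g_n=\delta_{\tau_n}\,\frac{R_n+g_{n+1}}{1+R_ng_{n+1}}\qquad(n=M,\ldots,0).
\end{equation}
By downward induction, $g_n$ is well defined and vanishes for $t<\tau_n$.

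\begin{lem}\label{lem-recurrence}
The reflection experiment has a unique solution, and $\gtr=g_0$.
\end{lem}

\begin{proof}
Put $h=\delta_{\tau_n/2}$. By \eqref{profiles} and $Z_{n+1}/Z_n=(1-R_n)/(1+R_n)$, continuity of $u$ and $p$ at $z_n$ means
\[
hD_n+h^{-1}U_n=D_{n+1}+U_{n+1},\qquad
hD_n-h^{-1}U_n=\frac{1-R_n}{1+R_n}\,(D_{n+1}-U_{n+1}).
\]
Adding and subtracting gives the equivalent pair
\[
(1+R_n)\,hD_n=D_{n+1}+R_nU_{n+1},\qquad
(1+R_n)\,h^{-1}U_n=R_nD_{n+1}+U_{n+1}.
\]
If $U_{n+1}=g_{n+1}D_{n+1}$, this pair is in turn equivalent to
\[
D_{n+1}=\frac{(1+R_n)\,h}{1+R_ng_{n+1}}\,D_n,\qquad U_n=g_nD_n.
\]
The hypothesis holds for $n=M$, since $U_{M+1}=0$, and hence for all $n$ by downward induction. Starting from $D_0=1$, the last two formulas determine all the profiles, and the profiles they define satisfy \eqref{experiment} and the continuity conditions. In particular $U_0=g_0$.
\end{proof}

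\subsection{Powers of a M\"obius map}

\begin{lem}\label{lem-powers}
For every integer $i\geq0$, as formal power series in $w$,
\[
\left(\frac{x+w}{1+xw}\right)^{i}=\sum_{j\geq0}f_{i,j}(x)\,w^j.
\]
\end{lem}

\begin{proof}
By the binomial theorem the left side is
\[
\left(x+(1-x^2)\frac{w}{1+xw}\right)^{i}
=x^i+\sum_{b=1}^i\binom ib x^{i-b}(1-x^2)^b\,\frac{w^b}{(1+xw)^b}.
\]
Insert the binomial series $w^b(1+xw)^{-b}=\sum_{j\geq b}\binom{j-1}{b-1}(-x)^{j-b}w^j$. The constant term is $x^i$, and for $j\geq1$ the coefficient of $w^j$ is \eqref{f}.
\end{proof}

\subsection{The explicit formula}

Raise \eqref{recurrence} to the power $k_n$ and apply Lemma~\ref{lem-powers}:
\[
g_n^{\,k_n}=\delta_{k_n\tau_n}\sum_{k_{n+1}\geq0}f_{k_n,k_{n+1}}(R_n)\,g_{n+1}^{\,k_{n+1}}.
\]
Start from $\gtr=g_0^{\,k_0}$ with $k_0=1$, and substitute this identity for $n=0,1,\ldots,M$ in turn. The result is
\[
\gtr=\sum_{k_1,\ldots,k_{M+1}\geq0}\ \Bigl(\,\prod_{n=0}^Mf_{k_n,k_{n+1}}(R_n)\Bigr)\,
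\delta_{k_0\tau_0+\cdots+k_M\tau_M}\;g_{M+1}^{\,k_{M+1}}.
\]
At each stage the sum is finite on every half line $t<T$, because a term vanishes until $\min_n\tau_n$ times the sum of its indices. Since $g_{M+1}=0$, only the terms with $k_{M+1}=0$ remain. Since $f_{0,j}=0$ for $j\geq1$, only those with $(k_0,\ldots,k_M)\in\LM$ remain. By \eqref{product} their coefficients are $a(R,k)$. This proves Theorem~\ref{thm-main}.\hfill$\square$

\section{Conclusions}

The two binomial coefficients in the amplitude polynomial come from the two binomial expansions in Lemma~\ref{lem-powers}, and the product over interfaces comes from iterating a linear relation. No condition is placed on $\tau$ or $R$, so coincident arrivals and zero reflection coefficients need no separate treatment. Two further remarks connect the proof with earlier formulations; neither is needed for it.

\subsection{Scattering sequences}

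The proof in \cite{Gi12} takes as its starting point the expansion of $\gtr$ in rays. A ray gains a factor $R_n$ on reflection at $z_n$ from above, $-R_n$ on reflection from below, and $\sqrt{1-R_n^2}$ on transmission. Let $\gamma_n$ be the sum of the weighted, delayed pulses carried by the rays that leave $z_{n-1}$ downward and stop on their first return, and let $\gamma_{M+1}=0$. Such a ray either reflects at $z_n$ at once, or makes $m\geq1$ excursions below $z_n$ separated by $m-1$ reflections. Hence
\[
\gamma_n=\delta_{\tau_n}\Bigl(R_n+(1-R_n^2)\sum_{m\geq1}(-R_n)^{m-1}\gamma_{n+1}^{\,m}\Bigr).
\]
This is \eqref{recurrence}, so $\gamma_0=g_0$. Choosing the $\tau_n$ linearly independent over $\mathbb{Q}$ now shows that $a(R,k)$ is the total weight of the rays making $k_n$ round trips across region $n$ for each $n$. This recovers the enumerative statement \cite[Theorem~6.1]{Gi12}.

\subsection{Complex reflection coefficients}

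For complex $x$ with $|x|<1$,
\[
\frac{x+w}{1+\bar xw}=x+(1-|x|^2)\frac{w}{1+\bar xw}.
\]
Lemma~\ref{lem-powers} thus holds for this map, with the same proof, once $(-x)^{j-b}$ and $1-x^2$ in \eqref{f} are replaced by $(-\bar x)^{j-b}$ and $1-|x|^2$. Replace each $\delta_{\tau_n}$ by a variable $\zeta_n$. The same substitutions then give the Taylor expansion in $\zeta$ of a composition of the maps $w\mapsto\zeta_n(x_n+w)/(1+\bar x_nw)$, evaluated at $0$. This is the expansion of \cite[Theorem~1]{Gi16}, which is obtained there from the combinatorial theorem together with a uniqueness theorem for a system of partial differential equations.

\end{document}
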